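\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{A short proof of sample complexity and weak limits\\
for nonsmooth multimarginal Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic multimarginal optimal transport (EMOT) couples several distributions
that are often known only through samples. Li and Chen obtained parametric
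rates, central limit theorems and bootstrap validity for its plug-in
estimators. We give a short proof of these results. From a test function we
subtract its projection onto sums of functions of one variable. The marginal
constraints determine the integral of the projection exactly, and an elementary
estimate shows that the residual contributes only $O(1/N)$. No derivative of the
cost is used. The central limit theorem for the coupling and the bootstrap
theorems, previously proved under smoothness assumptions, therefore hold for
every bounded measurable cost. As an application, we recover the statistical
guarantees for the multimarginal Schr\"odinger barycenter.
\end{abstract}

\section{Introduction}

Multimarginal optimal transport asks for the cheapest joint law with $m\ge2$
prescribed marginals. It describes Wasserstein barycenters \cite{AC}, and it
also appears in risk aggregation and in models of interacting electrons, where
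the natural costs are not smooth. Given probability measures $\nu_j$ on spaces
$\cX_j$, a bounded cost $c$ on $\cX=\prod_j\cX_j$ and $\eps>0$, its entropic
version is
\begin{equation}\label{eq:emot}
S(\nu)=\inf_{\kappa\in\Pi(\nu_1,\dots,\nu_m)}
\Big\{\int c\,d\kappa+\eps\KL(\kappa\|\nu)\Big\},
\qquad \nu=\nu_1\otimes\dots\otimes\nu_m .
\end{equation}
Here $\Pi$ is the set of couplings. The minimizer $\pi$ is the
\emph{Schr\"odinger coupling}. We observe $m$ independent i.i.d.\ samples
$X^{(j)}_1,\dots,X^{(j)}_N\sim\nu_j$, with empirical measures $\hat\nu_j$.
Replacing $\nu$ by $\hat\nu=\bigotimes_j\hat\nu_j$ gives the estimators
$S(\hat\nu)$ and $\hat\pi$.

Li and Chen \cite{LC} developed the statistical theory of these estimators. Their
hardest result is the central limit theorem (CLT) for
$\hat\pi(g)=\int g\,d\hat\pi$, with $g$ bounded and $c\in\mathcal C^2$. Its
proof bounds the error of the potentials in $\mathcal C^1$, compares three
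linearized operators, inverts one of them by the Fredholm alternative, removes a
cross term by chaining, and ends with a multisample $V$-statistic.

These steps can be avoided by decomposing the test function instead of solving
for the potentials. Write $g=h+r$, where $h(x)=\sum_jh_j(x_j)$ is the orthogonal
projection of $g$ in $L^2(\pi)$ onto sums of functions of one variable. The
marginals of $\hat\pi$ and $\pi$ are known, so
\begin{equation}\label{eq:idea}
\hat\pi(g)-\pi(g)=\sum_{j=1}^m(\hat\nu_j-\nu_j)(h_j)+\hat\pi(r).
\end{equation}
The sum obeys the ordinary CLT. The logarithm of the ratio of the two coupling
densities is itself a sum of functions of one variable, and $r$ is orthogonal to
all such sums. This makes $\hat\pi(r)$ a second-order term.

\subsection{Contributions}

We prove all seven theorems in the ``Main Results'' section of \cite{LC},
assuming only that $c$ is bounded and measurable; see Table~\ref{tab}.

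\begin{itemize}
\item We prove the CLT for the coupling from one deterministic inequality
(Proposition~\ref{prop:lin}) and one second-moment bound (Lemma~\ref{lem:mom}).
Apart from the existence of potentials and the classical CLT, the whole proof is
in Appendices~\ref{app:det} and~\ref{app:clt}. It also gives an $O(1/N)$
remainder and a simple formula for the variance.

\item The same two estimates give the mean squared error and the CLT for the
cost, as well as the validity of the bootstrap. Bootstrap validity was left open
in \cite{LC} even for $c\in\mathcal C^2$.

\item For the concentration of the coupling, one application of Jensen's
inequality replaces the inductive decoupling argument of
\cite[Appendix~C]{LC}.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Result & In \cite{LC} & Assumption there & Here (bounded $c$)\\
\midrule
Mean squared error of the cost & Theorem 4.1 & bounded $c$ & Theorem~\ref{thm:mse}\\
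Concentration of the coupling & Theorem 4.3 & bounded $c$ & Theorem~\ref{thm:conc}\\
H\"older and Wasserstein rates & Theorem 4.4 & bounded $c$ & Theorem~\ref{thm:holder}\\
CLT for the cost & Theorem 4.5 & bounded $c$ & Theorem~\ref{thm:clt}\\
CLT for the coupling & Theorem 4.6 & $c\in\mathcal C^2$ & Theorem~\ref{thm:clt}\\
Bootstrap for the cost & Theorem 4.9 & $c\in\mathcal C^{2k}$ & Theorem~\ref{thm:boot}\\
Bootstrap for the coupling & Theorem 4.10 & $c\in\mathcal C^{2k}$, $g\in\mathcal C^k$ & Theorem~\ref{thm:boot}\\
\bottomrule
\end{tabular}
\caption{Correspondence of results. In the last two rows, $k\ge d/2+1$ and
$\cX_j\subset\mathbb R^d$.}\label{tab}
\end{table}

We do not reprove the $\mathcal C^1$ rate for the potentials
\cite[Lemma~4.8]{LC}, which our argument does not need.

\subsection{Related work}

Rigollet and Stromme \cite{RS} obtained parametric rates for $m=2$ and bounded
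costs from strong concavity of the dual in the empirical $L^2$ norm, and
\cite{LC} carried this over to $m\ge3$. Our Lemma~\ref{lem:stab} is their
stability estimate, derived without the dual functional. The splitting
\eqref{eq:split} and the counting of coinciding indices in Lemma~\ref{lem:mom}
also come from these two papers. The reduction to one marginal in the proof of
Theorem~\ref{thm:holder} follows \cite{LC}.

For $m=2$, the CLT for the coupling was conjectured by Harchaoui, Liu and Pal
\cite{HLP} and proved for smooth costs in \cite{GLN}. Gonz\'alez-Sanz and
Hundrieser \cite{GH} proved it for bounded costs, using truncated Neumann series
of empirical operators and $V$-statistics of growing order. As explained in
\cite{LC}, that method does not extend directly to $m\ge3$. Hadamard
differentiability gives limit laws and the bootstrap for smooth costs
\cite{GKRS} and, when $m=2$, for continuous costs under Donsker conditions
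\cite{AMR}. Other regularizers are treated in \cite{GNS} for $m=2$ and in
\cite{LGC} for several marginals. The limits in \cite{AMR,LGC} are uniform over
classes of test functions, a question we do not address.

The projection in \eqref{eq:idea} is not new. It governs efficient estimation
with known marginals \cite{BRW}. It is the first-order term in the chaos
expansion of \cite{HLP}, which concerns a different estimator defined by
averaging over permutations. It also appears in the second variation of the
entropic cost \cite{DLP}. Our contribution is the direct bound on the residual
for the plug-in estimator. To our knowledge, the resulting CLT for the coupling
with $m\ge3$ and the bootstrap theorem are new for bounded measurable costs.

\subsection{Notations}

The $\cX_j$ are Polish spaces, and all functions are Borel. The letter $\mu$
always denotes a product probability measure $\bigotimes_j\mu_j$ on $\cX$. We
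write $\mu(w)=\int w\,d\mu$, $\|w\|_\mu^2=\mu(w^2)$ and
\[
\mu_{-j}w\,(x_j)=\int w(x)\prod_{i\ne j}d\mu_i(x_i).
\]
A function of the form $u(x)=\sum_ju_j(x_j)$ is called \emph{additive}. An
element of $L^\infty(\nu)$ is identified with a bounded representative of the
same norm. The choice is almost surely irrelevant, because every point
$(X^{(1)}_{k_1},\dots,X^{(m)}_{k_m})$ has law $\nu$. We set
\[
K=\exp(2m\|c\|_\infty/\eps).
\]
Unless stated otherwise, $C$ denotes a constant that depends only on $m$, $\eps$
and $\|c\|_\infty$.

\subsection{Organization}

Section~\ref{sec:back} recalls the Schr\"odinger system, and
Section~\ref{sec:geo} states the deterministic estimates. The main results are
in Section~\ref{sec:main}, and Section~\ref{sec:bary} applies them to
barycenters. The proofs are in the Appendix.

\section{Background and mathematical preliminaries}\label{sec:back}

The only fact we import about EMOT is the solvability of the Schr\"odinger system
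\cite{CL,DG}: \emph{for bounded $c$ and every product probability measure $\mu$,
there are $f^\mu_j\in L^\infty(\mu_j)$ such that}
\begin{equation}\label{eq:sys}
p_\mu=\exp\Big(\frac{\sum_jf_j^\mu-c}{\eps}\Big)
\quad\text{satisfies}\quad \mu_{-j}p_\mu=1\quad\mu_j\text{-a.e., for every }j.
\end{equation}
Equivalently,
\begin{equation}\label{eq:ext}
f^\mu_j=-\eps\log\mu_{-j}\exp\Big(\frac{\sum_{i\ne j}f_i^\mu-c}{\eps}\Big).
\end{equation}
The right side is unaffected by changing the $f_i^\mu$ on null sets. We use it to
define $f^\mu_j$ at every point, so that \eqref{eq:sys} holds everywhere.

\begin{proposition}[Bounded densities]\label{prop:bd}
The minimizer of \eqref{eq:emot} for $\mu$ is $\pi_\mu=p_\mu\,\mu$, and
$S(\mu)=\sum_j\mu_j(f_j^\mu)$. Each $f_j^\mu$ has oscillation at most
$2\|c\|_\infty$, and $K^{-1}\le p_\mu\le K$ on $\cX$.
\end{proposition}

We abbreviate $p=p_\nu$ and $f_j=f_j^\nu$. Thus $\pi=\pi_\nu$ and
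$\hat\pi=\pi_{\hat\nu}$.

\section{Optimization geometry}\label{sec:geo}

In this section $\mu$ is an arbitrary product measure. Every additive function
can be normalized so that $\mu_j(u_j)=0$ for $j<m$. Its summands are then
orthogonal:
\begin{equation}\label{eq:orth}
\|u\|_\mu^2=\sum_j\mu_j(u_j^2).
\end{equation}
For bounded $w$, define the \emph{marginal defect} $D_\mu(w)\ge0$ by
\[
D_\mu(w)^2=\sum_j\mu_j\big[(\mu_{-j}w)^2\big].
\]
Since $\mu(wu)=\sum_j\mu_j(u_j\,\mu_{-j}w)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\mu(wu)|\le D_\mu(w)\,\|u\|_\mu\qquad\text{for additive }u.
\end{equation}
We write $D=D_\mu(1-p)$. This is the norm of the dual gradient used in
\cite{RS,LC}.

\begin{lemma}[Stability]\label{lem:stab}
Let $q=p_\mu$ and $u=\log(q/p)$. Then $u$ is additive, and
\[
\|u\|_\mu\le KD,\qquad \mu\big((q-p)u\big)\le KD^2,\qquad \|q-p\|_\mu\le KD .
\]
\end{lemma}

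\begin{lemma}[Additive projection]\label{lem:proj}
Every bounded $g$ has an orthogonal projection $h=\sum_jh_j$ in $L^2(\pi)$ onto
the additive functions. The $h_j$ can be chosen so that
$\|h_j\|_\infty\le C\|g\|_\infty$ and the residual $r=g-h$ satisfies
$\nu_{-j}(pr)\equiv0$ for every $j$.
\end{lemma}

With these $h_j$, define the remainders
\begin{align*}
R_S(\mu)&=S(\mu)-S(\nu)-\sum_j(\mu_j-\nu_j)(f_j),\\
R_g(\mu)&=\pi_\mu(g)-\pi(g)-\sum_j(\mu_j-\nu_j)(h_j).
\end{align*}

\begin{proposition}[Linearization]\label{prop:lin}
For every product measure $\mu$,
\begin{align}
|R_S(\mu)|&\le\eps|\mu(1-p)|+\eps KD^2,\label{eq:RS}\\
|R_g(\mu)|&\le|\mu(pr)|+KD\,D_\mu(pr)+K\|r\|_\infty D^2.\label{eq:Rg}
\end{align}
\end{proposition}

The right sides involve only the two fixed functions $w=1-p$ and $w=pr$. Both
satisfy $\nu_{-j}w\equiv0$ for every $j$, and this is all that the probabilistic
estimates will use about their structure.

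\section{Main results}\label{sec:main}

Throughout, $c$ and $g$ are bounded and measurable.

\subsection{Sample complexity}

\begin{theorem}[Cost functional]\label{thm:mse}
For every $N\ge1$,
\[
\E\big[S(\hat\nu)-S(\nu)\big]^2\le\frac{15\,m^3\eps^2K^5}{N}.
\]
\end{theorem}

\begin{theorem}[Schr\"odinger coupling]\label{thm:conc}
For every $t>0$, with probability at least $1-5e^{-t}$,
\[
|\hat\pi(g)-\pi(g)|\le3mK^2\|g\|_\infty\sqrt{t/N}.
\]
\end{theorem}

The failure probability in \cite{LC} is $(2m^2-2m+2)e^{-t}\ge6e^{-t}$, so
Theorem~\ref{thm:conc} contains their statement.

Next let $\mathcal H_n(\beta,L)$ be the H\"older ball of order $\beta>0$ and
radius $L$ on $[-1,1]^n$, and let $W_s$ be the $s$-Wasserstein distance. Put
\[
\rho_N(\gamma)=
\begin{cases}
N^{-1/2},&\gamma<2,\\
N^{-1/2}\log N,&\gamma=2,\\
N^{-1/\gamma},&\gamma>2.
\end{cases}
\]

\begin{theorem}[H\"older and Wasserstein rates]\label{thm:holder}
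Suppose $\cX_j\subset[-1,1]^d$ and $N\ge2$. With constants that also depend on
$d$ and $\beta$,
\[
\E\sup_{g\in\mathcal H_{md}(\beta,L)}|\hat\pi(g)-\pi(g)|\le CL\,\rho_N(d/\beta),
\qquad
\E\,W_s^s(\hat\pi,\pi)\le C\rho_N(d/s)\quad(s=1,2).
\]
\end{theorem}

These three theorems are proved in Appendix~\ref{app:rates}.

\subsection{Weak limits}

\begin{theorem}[CLT for the cost and the coupling]\label{thm:clt}
We have $\E|R_S(\hat\nu)|\le C/N$ and $\E|R_g(\hat\nu)|\le C\|g\|_\infty/N$.
Consequently, as $N\to\infty$,
\begin{align*}
\sqrt N\big(S(\hat\nu)-S(\nu)\big)&\xrightarrow{\,w\,}\mathcal N(0,\sigma_S^2),
&\sigma_S^2&=\sum_j\Var_{\nu_j}(f_j),\\
\sqrt N\big(\hat\pi(g)-\pi(g)\big)&\xrightarrow{\,w\,}\mathcal N(0,\sigma_g^2),
&\sigma_g^2&=\sum_j\Var_{\nu_j}(h_j).
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{app:clt}. In \cite[Theorem~4.6]{LC} the variance
for the coupling is expressed through a kernel with $m(m-1)$ arguments.
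Appendix~\ref{app:var} checks that this expression equals $\sigma_g^2$.

\begin{remark}[Degeneracy]
The variance $\sigma_g^2$ vanishes exactly when $h$ is a.s.\ constant, that is,
when $g-\pi(g)$ is orthogonal to all additive functions. This means
$\E_\pi[g\mid x_j]=\pi(g)$ for every $j$, which is the criterion of
\cite[Remark~4.7]{LC}.
\end{remark}

\subsection{Bootstrap inference}

Independently for each $j$, let $\hat\nu_j^B$ be the empirical measure of $N$
draws with replacement from the $j$th sample. Put
$\hat\nu^B=\bigotimes_j\hat\nu_j^B$, and let $\bP^B$ be probability given the
data.

\begin{theorem}[Bootstrap validity]\label{thm:boot}
Let $\theta(\mu)=S(\mu)$ with $\sigma_S^2>0$, or $\theta(\mu)=\pi_\mu(g)$ with
$\sigma_g^2>0$. Then
\[
\sup_{t\in\mathbb R}\Big|
\bP^B\big(\sqrt N(\theta(\hat\nu^B)-\theta(\hat\nu))\le t\big)
-\bP\big(\sqrt N(\theta(\hat\nu)-\theta(\nu))\le t\big)\Big|
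\xrightarrow{\,\bP\,}0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:clt}. It expands both $\theta(\hat\nu^B)$ and
$\theta(\hat\nu)$ around $\nu$, so the projection $h$ never has to be estimated.

\section{Multimarginal Schr\"odinger barycenter}\label{sec:bary}

Let $\cX_j\subset[-1,1]^d$ and $T(x)=\sum_j\alpha_jx_j$, where $\alpha_j\ge0$ and
$\sum_j\alpha_j=1$. The barycenter introduced in \cite{LC} is the pushforward
$T_\sharp\pi$ for a particular quadratic cost. Its estimator is
$T_\sharp\hat\pi$.

\begin{corollary}
For every bounded cost, the conclusions about $(\hat\pi,\pi)$ in
Theorems~\ref{thm:conc}, \ref{thm:holder}, \ref{thm:clt} and~\ref{thm:boot} hold
for $(T_\sharp\hat\pi,T_\sharp\pi)$, with test functions $\phi$ on $[-1,1]^d$ and
limiting variance $\sigma^2_{\phi\circ T}$.
\end{corollary}

\begin{proof}
Take $g=\phi\circ T$. The map $T$ is linear and $1$-Lipschitz, with coefficients
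in $[0,1]$. Hence composition with $T$ sends $\mathcal H_d(\beta,L)$ into
$\mathcal H_{md}(\beta,L)$, and pushing forward by $T$ does not increase $W_s$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} M. Agueh and G. Carlier. Barycenters in the Wasserstein space.
\emph{SIAM J. Math. Anal.} 43 (2011), 904--924.
\bibitem{AMR} S. Arenas-Velilla, A. Munk and L.-A. Rodr\'iguez. Distributional
convergence of empirical entropic optimal transport and statistical
applications. arXiv:2604.12940.
\bibitem{BRW} P. J. Bickel, Y. Ritov and J. A. Wellner. Efficient estimation of
linear functionals of a probability measure $P$ with known marginal
distributions. \emph{Ann. Statist.} 19 (1991), 1316--1346.
\bibitem{Br} E. M. Bronshtein. $\eps$-entropy of convex sets and functions.
\emph{Siberian Math. J.} 17 (1976), 393--398.
\bibitem{CL} G. Carlier and M. Laborde. A differential approach to the
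multi-marginal Schr\"odinger system. \emph{SIAM J. Math. Anal.} 52 (2020),
709--717.
\bibitem{DG} S. Di Marino and A. Gerolin. An optimal transport approach for the
Schr\"odinger bridge problem and convergence of Sinkhorn algorithm.
\emph{J. Sci. Comput.} 85 (2020), article 27.
\bibitem{DLP} D. Duan, H. Lyu and W. Powell. Poisson contingency tables, Gibbs
permutations, and entropic optimal transport. arXiv:2610.14616.
\bibitem{GKRS} Z. Goldfeld, K. Kato, G. Rioux and R. Sadhu. Limit theorems for
entropic optimal transport maps and the Sinkhorn divergence. arXiv:2207.08683.
\bibitem{GH} A. Gonz\'alez-Sanz and S. Hundrieser. Weak limits for empirical
entropic optimal transport: beyond smooth costs. arXiv:2305.09745.
\bibitem{GLN} A. Gonz\'alez-Sanz, J.-M. Loubes and J. Niles-Weed. Weak limits of
entropy regularized optimal transport; potentials, plans and divergences.
arXiv:2207.07427.
\bibitem{GNS} A. Gonz\'alez-Sanz, M. Nutz and A. J. Stromme. Finite-sample
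bounds for regularized optimal transport. arXiv:2606.25947.
\bibitem{HLP} Z. Harchaoui, L. Liu and S. Pal. Asymptotics of discrete
Schr\"odinger bridges via chaos decomposition. arXiv:2011.08963.
\bibitem{LC} P. Li and X. Chen. Sample complexity and weak limits of nonsmooth
multimarginal Schr\"odinger system with application to optimal transport
barycenter. arXiv:2502.02726.
\bibitem{LGC} P. Li, A. Gonz\'alez-Sanz and X. Chen. Central limit theorems and
bootstrap for sparse regularized multimarginal optimal transport and
barycenters. arXiv:2609.09538.
\bibitem{Mc} C. McDiarmid. On the method of bounded differences. In
\emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.
\bibitem{RS} P. Rigollet and A. J. Stromme. On the sample complexity of entropic
optimal transport. \emph{Ann. Statist.} 53 (2025), 61--90.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and
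Empirical Processes}. Springer, 1996.
\bibitem{Vi} C. Villani. \emph{Topics in Optimal Transportation}. AMS, 2003.
\bibitem{Wa} M. J. Wainwright. \emph{High-Dimensional Statistics}. Cambridge
Univ. Press, 2019.
\end{thebibliography}

\appendix

\section{Deterministic estimates}\label{app:det}

\begin{proof}[Proof of Proposition~\ref{prop:bd}]
By \eqref{eq:sys}, $p_\mu\,\mu$ is a coupling of $\mu_1,\dots,\mu_m$. Every
coupling $\kappa$ satisfies
\[
\kappa(c)+\eps\KL(\kappa\|\mu)=\sum_j\mu_j(f_j^\mu)+\eps\KL(\kappa\|p_\mu\,\mu),
\]
which identifies the minimizer and the minimum. The oscillation bound follows
from \eqref{eq:ext}, whose right side depends on $x_j$ only through $c$. For
fixed $x_m$, the function $\eps\log p_\mu(\cdot,x_m)$ therefore has oscillation
at most $2(m-1)\|c\|_\infty+2\|c\|_\infty=\eps\log K$. Since $p_\mu(\cdot,x_m)$
has mean one, it lies in $[K^{-1},K]$.
\end{proof}

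\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The cost cancels in $q/p$, so $u=\sum_j(f_j^\mu-f_j)/\eps$ is additive. The
measures $q\,\mu$ and $\mu$ have the same marginals, so $\mu(qu)=\mu(u)$. By the
mean value theorem, $q-p=\xi u$ with $K^{-1}\le\xi\le K$. Using \eqref{eq:cs},
\[
K^{-1}\|u\|_\mu^2\le\mu\big((q-p)u\big)=\mu\big((1-p)u\big)\le D\|u\|_\mu .
\]
This gives the first two bounds. The third follows from
$(q-p)^2\le K(q-p)u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
By \eqref{eq:orth}, the square-integrable additive functions form a closed
subspace of $L^2(\nu)$. The norm of $L^2(\pi)$ is equivalent, so the projection
$h$ exists. Normalize it as in \eqref{eq:orth}. Orthogonality of $r$ to functions
of $x_j$ says that $\nu_{-j}(pr)=0$ a.e. Since $\nu_{-j}p=1$, this reads
\begin{equation}\label{eq:normal}
h_j=\nu_{-j}(pg)-\sum_{i\ne j}\nu_{-j}(ph_i).
\end{equation}
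As with \eqref{eq:ext}, we use the right side to define $h_j$ everywhere. Finally,
\[
\nu_i(|h_i|)\le\|h\|_\nu\le\sqrt K\,\|h\|_{L^2(\pi)}\le\sqrt K\,\|g\|_\infty ,
\]
so \eqref{eq:normal} gives $|h_j|\le(1+(m-1)K^{3/2})\|g\|_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Since $q=pe^u$, convexity of the exponential gives
\[
pu\le q-p\le qu .
\]
The two gaps in this chain add up to $(q-p)u$. By Lemma~\ref{lem:stab}, each has
$\mu$-integral at most $KD^2$.

For the coupling, $\pi(r)=0$, and the integrals of $h$ are fixed by the
marginals. Hence
\[
R_g(\mu)=\mu(qr)=\mu(pr)+\mu(pr\cdot u)+\mu\big(r\,(q-p-pu)\big).
\]
By \eqref{eq:cs} and Lemma~\ref{lem:stab}, the middle term is at most
$KD\,D_\mu(pr)$ in absolute value. The last is at most $K\|r\|_\infty D^2$. This
proves \eqref{eq:Rg}.

For the cost, Proposition~\ref{prop:bd} gives $R_S(\mu)=\eps\mu(u)$. Since
$\mu(q)=1$,
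\[
\mu(u)=\mu(qu)=\mu(1-p)+\mu\big(qu-(q-p)\big),
\]
which proves \eqref{eq:RS}.
\end{proof}

\section{Weak limits and the bootstrap}\label{app:clt}

Expectations in this section are over both the data and the resampling.

\begin{lemma}[Second moments]\label{lem:mom}
Let $w$ be bounded, with $\nu_{-j}w\equiv0$ for every $j$. For $\mu=\hat\nu$ and
for $\mu=\hat\nu^B$,
\[
\E\,\mu(w)^2\le\frac{2m^2\nu(w^2)}{N^2},\qquad
\E\,D_\mu(w)^2\le\frac{2m^2\nu(w^2)}{N}.
\]
\end{lemma}

\begin{proof}
In both cases $\mu_j=\sum_k\omega_{jk}\delta_{X_k^{(j)}}$, where the weight
vectors $\omega_1,\dots,\omega_m$ are independent of each other and of the data.
Given the weights, draw indices $I_j,I_j'$ with law $\omega_j$, independently of
each other and of the data. Put $Y=(X^{(j)}_{I_j})_j$ and
$Y'=(X^{(j)}_{I'_j})_j$. Then
\[
\E\,\mu(w)^2=\E[w(Y)w(Y')].
\]
Call $j$ a \emph{collision} if $I_j=I'_j$. These events are independent. Each has
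probability $1/N$ for $\hat\nu$ and $(2N-1)/N^2\le2/N$ for $\hat\nu^B$.

Condition on the indices. Then $Y$ and $Y'$ both have law $\nu$, so the
conditional mean of $w(Y)w(Y')$ is at most $\nu(w^2)$. If there is no collision
outside some coordinate $j$, this mean is zero, because integrating out the other
coordinates of $Y'$ produces $\nu_{-j}w$. Two collisions are therefore needed,
and they occur with probability at most $\binom m2(2/N)^2$. This is the first
bound.

The quantity $\E\,\mu_j[(\mu_{-j}w)^2]$ is the same expectation with $I'_j$
replaced by $I_j$. Now one collision outside $j$ is needed, which has probability
at most $2(m-1)/N$. Summing over $j$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take expectations in Proposition~\ref{prop:lin}. Apply the Cauchy--Schwarz
inequality and Lemma~\ref{lem:mom} with $w=1-p$ and $w=pr$. Since
$\|r\|_\infty\le C\|g\|_\infty$, we get
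\begin{equation}\label{eq:rem}
\E|R_S(\mu)|\le\frac CN,\qquad \E|R_g(\mu)|\le\frac{C\|g\|_\infty}N,
\qquad\mu\in\{\hat\nu,\hat\nu^B\}.
\end{equation}
The remainders are thus negligible at scale $N^{-1/2}$. Each linear term is a sum
of $m$ independent centered averages of bounded i.i.d.\ variables. The classical
CLT and Slutsky's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Let $(\phi_j,R,\sigma)$ be $(f_j,R_S,\sigma_S)$ or $(h_j,R_g,\sigma_g)$,
according to $\theta$. Subtracting the two expansions gives
\[
\sqrt N\big(\theta(\hat\nu^B)-\theta(\hat\nu)\big)
=\sqrt N\sum_j(\hat\nu_j^B-\hat\nu_j)(\phi_j)+\Delta_N,
\qquad\Delta_N=\sqrt N\big(R(\hat\nu^B)-R(\hat\nu)\big).
\]
By \eqref{eq:rem}, $\E|\Delta_N|\to0$. Hence $\bP^B(|\Delta_N|>\eta)\to0$ in
probability for every $\eta>0$.

Given the data, the first term is a sum of $mN$ independent centered variables,
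each of size $O(N^{-1/2})$. Its variance $\sum_j\Var_{\hat\nu_j}(\phi_j)$ tends
to $\sigma^2>0$ almost surely. By the theorems of Lindeberg and P\'olya, its
conditional distribution function converges uniformly, almost surely, to that of
$\mathcal N(0,\sigma^2)$. The limit is uniformly continuous, so after adding
$\Delta_N$ the uniform convergence still holds in probability. By
Theorem~\ref{thm:clt}, the distribution function of
$\sqrt N(\theta(\hat\nu)-\theta(\nu))$ has the same uniform limit.
\end{proof}

\section{Sample complexity}\label{app:rates}

In this section $\mu=\hat\nu$, so $D=D_{\hat\nu}(1-p)$. We use that $|1-p|\le K$
and $\nu((1-p)^2)=\nu(p^2)-1\le K$.

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
By Proposition~\ref{prop:bd}, the linear term has variance at most
$m\|c\|_\infty^2/N\le m\eps^2K^2/N$. Since $D^2\le mK^2$, Lemma~\ref{lem:mom}
gives $\E D^4\le2m^3K^3/N$. By \eqref{eq:RS} and Lemma~\ref{lem:mom},
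\[
\E\big[S(\hat\nu)-S(\nu)\big]^2
\le3\eps^2\Big(\frac{mK^2}N+\frac{2m^2K}{N^2}+\frac{2m^3K^5}N\Big)
\le\frac{15m^3\eps^2K^5}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
By the last bound of Lemma~\ref{lem:stab},
\begin{equation}\label{eq:split}
|\hat\pi(g)-\pi(g)|\le K\|g\|_\infty D+|(\hat\nu-\nu)(gp)|.
\end{equation}
McDiarmid's inequality \cite{Mc} states that if a function $Z$ of $n$ independent
variables changes by at most $a$ when one variable changes, then
$\bP(|Z-\E Z|>z)\le2e^{-2z^2/(na^2)}$. For bounded $w$, take $n=mN$ and
$a=2\|w\|_\infty/N$ to get
\begin{equation}\label{eq:mcd}
\bP\Big(|(\hat\nu-\nu)(w)|>\|w\|_\infty\sqrt{2mt/N}\Big)\le2e^{-t}.
\end{equation}

To bound $D$, fix $j$ and $x_j$, and put
\[
V_j(x_j)=\frac N{4mK^2}\big[\hat\nu_{-j}(1-p)(x_j)\big]^2 .
\]
Since $\nu_{-j}(1-p)=0$, applying \eqref{eq:mcd} to the section at $x_j$ gives
$\bP(V_j(x_j)>y)\le2e^{-2y}$. Hence
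$\E e^{V_j(x_j)}\le1+\int_0^\infty2e^{-y}dy=3$. The function $V_j$ is independent
of $\hat\nu_j$, so Jensen's inequality yields
\[
\E\exp\Big(\frac{ND^2}{4m^2K^2}\Big)
=\E\exp\Big(\frac1m\sum_j\hat\nu_j(V_j)\Big)
\le\frac1m\sum_j\E\,\hat\nu_j(e^{V_j})\le3 .
\]
By Markov's inequality, $D\le2mK\sqrt{t/N}$ with probability at least
$1-3e^{-t}$. Insert this and \eqref{eq:mcd}, with $w=gp$, into \eqref{eq:split},
and use $\sqrt{2m}\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $H(\mathcal F,\eta)$ be the logarithm of the $\eta$-covering number of
$\mathcal F$ in the supremum norm. We use three standard facts.
\begin{enumerate}
\item[(i)] If $\mathcal F$ is bounded by $b$ and $0\le\delta\le b$, then
symmetrization and Dudley's bound \cite[Theorem~5.22]{Wa} give, with a universal
constant $C_0$,
\[
\E\sup_{\phi\in\mathcal F}|(\hat\nu_j-\nu_j)(\phi)|
\le C_0\Big(\delta+N^{-1/2}\int_\delta^b\sqrt{1+H(\mathcal F,\eta)}\,d\eta\Big).
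\]
\item[(ii)] The class $\mathcal H_d(\beta,1)$ has $H=O(\eta^{-d/\beta})$
\cite[Theorem~2.7.1]{VW}.
\item[(iii)] Uniformly bounded, uniformly Lipschitz convex functions on
$[-1,1]^d$ have $H=O(\eta^{-d/2})$ \cite{Br}.
\end{enumerate}

Let $\mathcal G$ be a class whose sections in each variable $x_j$ lie in a
uniformly bounded class $\mathcal F$ with $H(\mathcal F,\eta)=O(\eta^{-\gamma})$.
We claim that
\begin{equation}\label{eq:class}
\E\sup_{g\in\mathcal G}|\hat\pi(g)-\pi(g)|=O(\rho_N(\gamma)).
\end{equation}
The first term of \eqref{eq:split} contributes $O(N^{-1/2})$, by
Lemma~\ref{lem:mom}. For the second, replace the factors of $\nu$ by those of
$\hat\nu$ one at a time. By independence of the samples, the $j$th replacement
contributes at most
\[
\sup_{x_{-j}}\ \E\sup_{\phi\in\mathcal F}
\big|(\hat\nu_j-\nu_j)\big(\phi\,p(\cdot,x_{-j})\big)\big|,
\]
where $x_{-j}=(x_i)_{i\ne j}$. Multiplication by $p(\cdot,x_{-j})$ enlarges
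covering radii by a factor of at most $K$. So (i) proves \eqref{eq:class}, with
$\delta=0$ for $\gamma<2$ and $\delta=bN^{-1/\gamma}$ for $\gamma\ge2$.

Sections of H\"older functions are H\"older, so (ii) and scaling in $L$ give the
first assertion. For the second, Kantorovich duality on the cube \cite{Vi} gives
$W_s^s(\hat\pi,\pi)=\hat\pi(g)+\pi(\psi)$ for a continuous $\psi$ and
\[
g(x)=\inf_{y\in[-1,1]^{md}}\{|x-y|^s-\psi(y)\}.
\]
We may normalize so that $g(0)=0$. Taking $y=x$ shows that $\psi\le-g$, so
$W_s^s(\hat\pi,\pi)\le\hat\pi(g)-\pi(g)$. For $s=1$, the function $g$ is
$1$-Lipschitz. For $s=2$, the function $|x|^2-g(x)$ is convex and
$2\sqrt{md}$-Lipschitz. By (ii) and (iii), \eqref{eq:class} applies with
$\gamma=d/s$.
\end{proof}

\section{Identification of the limiting variance}\label{app:var}

This section only compares two formulas and is not used in the proofs above. We
first recall the variance in \cite[Theorem~4.6]{LC}, where $c\in\mathcal C^2$.
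For a tuple $v=(v_1,\dots,v_m)$ put $\bar v=\sum_iv_i$ and
$(\Gamma v)_i=\nu_{-i}(p\bar v)$. Their formula uses the inverse of $\Gamma$ on
$\mathcal C^1$ tuples modulo constant tuples of sum zero.

Take $m-1$ arguments $y^{(j)}_1,\dots,y^{(j)}_{m-1}$ from each $\cX_j$. Arrange
them into points $y^{[i]}\in\prod_{j\ne i}\cX_j$, $i=1,\dots,m$, using each
argument exactly once. Set
\[
\Psi=-\pi(g\bar v),\qquad
v=\Gamma^{-1}\big(p(\cdot,y^{[i]})-1\big)_{i=1}^m .
\]
Let $\Psi^{\rm sym}$ be the symmetrization of $\Psi$ within each of the $m$
groups of arguments, and let
\[
\mathcal K=\Psi^{\rm sym}
+\frac1{m-1}\sum_{j=1}^m\sum_{t=1}^{m-1}\big[\nu_{-j}(pg)(y_t^{(j)})-\pi(g)\big].
\]
For independent arguments $y_t^{(j)}\sim\nu_j$, put
$\bar\phi_j(y)=\E[\mathcal K\mid y_1^{(j)}=y]$. The variance in \cite{LC} is
$(m-1)^2\sum_j\Var_{\nu_j}(\bar\phi_j)$. It equals $\sigma_g^2$ by the next lemma.

\begin{lemma}
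For every $j$, the function $(m-1)\bar\phi_j-h_j$ is constant.
\end{lemma}

\begin{proof}
Shift the $h_i$ by constants of sum zero so that their means $\nu_i(h_i)$ are
equal. This preserves \eqref{eq:normal}. By the definition of $v$, we have
$(\Gamma v)_i=p(\cdot,y^{[i]})-1+a_i$ with $\sum_ia_i=0$. Since $\bar v$ is
additive,
\[
-\Psi=\pi(h\bar v)=\sum_i\nu_i\big(h_i\,(\Gamma v)_i\big)
=\sum_i\nu_i\big(h_i\,[p(\cdot,y^{[i]})-1]\big).
\]
Condition on one argument $y$ from group $j$, and let $y^{[i]}$ be the point that
contains it. The $i$th summand has conditional mean $\nu_{-j}(ph_i)(y)$ plus a
constant, and the other summands have mean zero by \eqref{eq:sys}.
Symmetrization gives each $i\ne j$ the weight $1/(m-1)$. Therefore, up to a
constant,
\[
(m-1)\bar\phi_j=\nu_{-j}(pg)-\sum_{i\ne j}\nu_{-j}(ph_i),
\]
and the right side is $h_j$ by \eqref{eq:normal}.
\end{proof}

\end{document}
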